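\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Regularity in minimization problems for the $p(x)$-Laplacian]{A short proof of regularity in inhomogeneous minimization problems for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lederman and Wolanski on nonnegative local minimizers of
$\int_\Omega\big(\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}+fv\big)\,dx$
and on limits of nonnegative local minimizers of its singular perturbation. These functions are locally Lipschitz weak solutions of a Bernoulli problem, and their free boundaries are $C^{1,\alpha}$ outside an $\Hn$-null set.

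The two problems are treated together, and no result on free boundaries is assumed. The Lipschitz bound comes from Liouville's theorem. One comparison lemma gives both the free boundary condition and the improvement of flatness. The hypotheses $f\in W^{1,q}$ and $p\in W^{2,q}$ of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

We consider two minimization problems for the operator $\Delta_{p(x)}u=\operatorname{div}(|\nabla u|^{p(x)-2}\nabla u)$. The energy of the first one is
\begin{equation}\label{J}
J(v)=\int_\Omega\Big(\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}+fv\Big)\,dx.
\end{equation}
In the second one, which comes from combustion theory, the jump at $v=0$ is spread over an interval of length $\ep$:
\begin{equation}\label{Jep}
J_\ep(v)=\int_\Omega\Big(\frac{|\nabla v|^{p_\ep(x)}}{p_\ep(x)}+\mathcal B_\ep(v)+f^\ep v\Big)\,dx,
\qquad \mathcal B_\ep(s)=\int_0^{s/\ep}\beta(t)\,dt.
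\end{equation}
Both lead to the free boundary problem
\begin{equation}\label{P}\tag{$P(f,p,\lambda^*)$}
\begin{cases}
\Delta_{p(x)}u=f&\text{in }\{u>0\},\\
u=0,\quad |\nabla u|=\lambda^*(x)&\text{on }\partial\{u>0\},
\end{cases}
\end{equation}
where $\lambda^*=\big(\frac{p}{p-1}\lambda\big)^{1/p}$, and $\lambda\equiv\int\beta$ for the second problem.

Let $u$ be a nonnegative local minimizer of \eqref{J}, or a limit as $\ep\to0$ of nonnegative local minimizers of \eqref{Jep}. The main result of Lederman and Wolanski \cite[Theorems 5.1--5.4]{LW} has two parts. First, if $\lambda$ is continuous, then $u$ is a locally Lipschitz weak solution of \ref{P}. Second, suppose that $\lambda$ is H\"older continuous, $f\in W^{1,q}$ and $p\in W^{2,q}$, with $q>\max\{1,N/2\}$. Then the reduced free boundary is a $C^{1,\alpha}$ surface on which the boundary condition holds classically, and it is open, dense and of full $\Hn$-measure in the free boundary. We prove both parts, for both problems, with $f$ merely bounded and $p$ merely Lipschitz (Theorems \ref{weak} and \ref{reg}).

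The study of \eqref{J} began with Alt and Caffarelli \cite{AC}, for $p\equiv2$ and $f\equiv0$. Still for $f\equiv 0$, it was extended to the $p$-Laplacian in \cite{DP}, to Orlicz growth in \cite{MW} and to variable exponents in \cite{FBMW}. The singular perturbation goes back to \cite{BCN}. In \cite{LW}, Lipschitz continuity is reached through a H\"older estimate, Harnack's inequality for $\Delta_{p(x)}$ and a blow-up of replacement solutions, with separate estimates on $\{p<2\}$ and $\{p\ge2\}$. That paper also relies on \cite{LW1} for the limit $\ep\to0$, and on \cite{LW2} for the smoothness of flat free boundaries.

Later, Ferrari and Lederman \cite{FL1,FL2} studied viscosity solutions of \ref{P} for $p\in C^1$ and continuous $f$. They follow De Silva \cite{D}, whose method rests on a partial Harnack inequality at the free boundary. For almost minimizers with $p$-growth or Orlicz growth, Lipschitz estimates are proved in \cite{DFFV,SSV}.

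Three observations shorten the proof.

\emph{One a priori estimate serves both problems.} A blow-up of the regularized minimizers at points of large gradient would be a nonconstant, nonnegative, entire $p_0$-harmonic function, which does not exist. Moreover, every minimizer of \eqref{J} is a limit of regularized minimizers. So we need no preliminary H\"older estimate, no replacement solutions and no Harnack inequality for $\Delta_{p(x)}$, and the sign of $p-2$ plays no role.

\emph{Two competitors suffice at the free boundary.} The function $(u-t\eta)^+$, with $\eta$ a cutoff, gives nondegeneracy, positive density and finite $\Hn$-measure. Perturbations of a half-plane solution give the boundary condition and control flat minimizers.

\emph{Flatness improves without a partial Harnack inequality.} Interior estimates control a flat minimizer on a sphere, except near the equator. Since the equator has zero harmonic measure, comparison then controls the minimizer inside the sphere, up to the free boundary. Viscosity solutions are not needed.

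Several ingredients are known, and we prove the versions that we use. Deducing bounds from Liouville theorems is a standard method (see \cite{PQS}), and so is selecting a given minimizer by a penalty term (see \cite{CL}). Lemma \ref{compact} is the gluing argument of \cite{CS,LW}. The inward perturbation in Lemma \ref{nondeg}, as a way of measuring the free boundary, is explained in \cite[Chapter 5]{V}. Inequality \eqref{calib} is a calibration; related arguments appear in \cite{DS,AF}. The blow-up in Proposition \ref{gradient} is that of \cite{AC}. The linearization and iteration in Section \ref{s-reg} are those of \cite{D,FL1}. We do not know an earlier source for the equator argument.

The paper is arranged as follows. Section \ref{s-weak} recalls the notion of weak solution. In Section \ref{s-lip} we prove Lipschitz continuity and place both problems in a single class of minimizers. Section \ref{s-fb} describes this class near the free boundary, and Section \ref{s-reg} contains the main theorems. The Appendix states the results we quote, all of which belong to interior elliptic theory or to measure theory.

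\subsection{Preliminaries}
The space $W^{1,p(\cdot)}(\Omega)$ consists of the functions with $|v|^{p(x)}+|\nabla v|^{p(x)}\in L^1(\Omega)$, and $W^{1,p(\cdot)}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. A \emph{local minimizer} is a function in $W^{1,p(\cdot)}(\Omega)$ whose energy cannot be lowered by a compactly supported perturbation in that space. Equations are understood in the sense of distributions. If $\psi\in C^2$ and $\nabla\psi\ne0$, then almost everywhere
\begin{equation}\label{nondiv}
\Delta_{p(x)}\psi=|\nabla\psi|^{p-2}\Big(\Delta\psi+(p-2)\frac{D^2\psi\,\nabla\psi\cdot\nabla\psi}{|\nabla\psi|^2}+\log|\nabla\psi|\,\nabla p\cdot\nabla\psi\Big).
\end{equation}

\subsection{Assumptions}
The set $\Omega\subset\R^N$ is a domain. All exponents satisfy $1<p_{\min}\le p\le p_{\max}<\infty$ and $\|\nabla p\|_\infty\le L$. The functions $f,f^\ep$ are bounded, and $\lambda$ is measurable with $0<\lambda_{\min}\le\lambda\le\lambda_{\max}<\infty$. The function $\beta$ is Lipschitz, positive in $(0,1)$ and zero elsewhere. We study a function $u$ in either of the following situations.
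\begin{itemize}
\item[(A)] $u$ is a nonnegative, locally bounded local minimizer of $J$.
\item[(B)] $u$ is the locally uniform limit of nonnegative, locally bounded local minimizers $u^{\ep_j}$ of $J_{\ep_j}$, where $\ep_j\to0$, $p_{\ep_j}\to p$ locally uniformly, and $f^{\ep_j}\rightharpoonup f$ weakly-$*$ in $L^\infty(\Omega)$. Here we set $\lambda\equiv\int\beta$.
\end{itemize}
Local boundedness is no restriction. Downward variations show that local minimizers are subsolutions of an equation with bounded right-hand side, and these are locally bounded above \cite[Proposition 2.1]{Wo}.

\subsection{Notation}
\begin{itemize}
\item $F(x,\xi)=|\xi|^{p(x)}/p(x)$, and $J_E$ is \eqref{J} with the integral taken over $E$.
\item $\Gamma=\Gamma(u)=\Omega\cap\partial\{u>0\}$ is the free boundary.
\item $u_{y,r}(x)=u(y+rx)/r$.
\item $x=(x',x_N)$, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_N>0\}$ and $t^\pm=\max\{\pm t,0\}$.
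\end{itemize}

\section{Weak solutions of the free boundary problem}\label{s-weak}

The following notions are those of \cite[Section 2]{LW}.

\begin{defi}
A point $x_0\in\Gamma$ belongs to the \emph{reduced free boundary} $\cR=\partial_{\rm red}\{u>0\}$ if, for some unit vector $\nu$, the symmetric difference of $\{u>0\}$ and $\{(x-x_0)\cdot\nu<0\}$ has density zero at $x_0$. The vector $\nu=\nu(x_0)$ is the \emph{measure theoretic exterior normal}.
\end{defi}

\begin{defi}\label{d-weak}
Let $\lambda^*$ be continuous. A continuous nonnegative function $u\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ is a \emph{weak solution} of \ref{P} if the following hold.
\begin{enumerate}
\item $\Delta_{p(x)}u=f$ in $\{u>0\}$.
\item Each $D\Subset\Omega$ admits $c,C,r_0>0$ such that $cr\le\sup_{B_r(y)}u\le Cr$ whenever $y\in\Gamma$, $r\le r_0$ and $B_r(y)\subset D$.
\item At $\Hn$-almost every $x_0\in\cR$, with $\nu=\nu(x_0)$,
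\begin{equation}\label{devel}
u(x)=\lambda^*(x_0)\big((x-x_0)\cdot\nu\big)^-+o(|x-x_0|).
\end{equation}
\item At every $x_0\in\Gamma$ we have $\limsup|\nabla u(x)|\le\lambda^*(x_0)$. If a ball $B\subset\{u=0\}$ touches $\Gamma$ at $x_0$, then also $\limsup u(x)/\operatorname{dist}(x,B)\ge\lambda^*(x_0)$. Both upper limits are taken as $x\to x_0$ in $\{u>0\}$.
\end{enumerate}
\end{defi}

\section{Energy minimizers: Lipschitz continuity}\label{s-lip}

We shall show that (A) and (B) both lead to the following class, a variant of the mild minimizers of \cite{LW}.

\begin{defi}
A nonnegative locally Lipschitz function $u$ is a \emph{Lipschitz minimizer} in $\Omega$, with data $(p,\lambda,f)$, if $J_B(u)\le J_B(v)$ for every ball $B\Subset\Omega$ and every competitor $v$. A \emph{competitor} is a nonnegative Lipschitz function on $\overline B$ that equals $u$ on $\partial B$.
\end{defi}

Variations supported in $\{u>0\}$ show that a Lipschitz minimizer solves $\Delta_{p(x)}u=f$ in that set. It is therefore $C^1$ there, by Theorem \ref{fan}.

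We first prove a lemma on passage to the limit. In this lemma only, $\lambda\equiv0$ is allowed.

\begin{lemm}\label{compact}
Let $u_k\ge0$ be uniformly Lipschitz in a ball $B$ and converge uniformly to $u$. Suppose that $u_k$ minimizes
\[
I_k(v)=\int_B\Big(a_k\frac{|\nabla v|^{p_k}}{p_k}+b_k(x,v)+f_kv\Big)\,dx
\]
among its competitors. Assume that $a_k\to1$ and $p_k\to p$ uniformly, that $f_k\rightharpoonup f$ weakly-$*$ in $L^\infty(B)$, and that
\[
0\le b_k\le C,\qquad b_k(x,0)\to0,\qquad b_k(x,s_k)\to\lambda(x)\ \text{ whenever }s_k\to s>0.
\]
Then $u$ minimizes $J_B$ among its competitors, and $\int_Bb_k(x,u_k)\to\int_B\lambda\chi_{\{u>0\}}$.
\end{lemm}

\begin{proof}
Let $v$ be a competitor for $u$. Put
\[
h_k=\|u_k-u\|_\infty+\tfrac1k,\qquad \eta_k=\min\{1,\operatorname{dist}(\cdot,\partial B)/h_k\},\qquad v_k=\eta_kv+(1-\eta_k)u_k.
\]
Then $v_k$ is a competitor for $u_k$, and it equals $v$ outside a shell of width $h_k$. In the shell $|v-u_k|\le Ch_k$, so the $v_k$ are uniformly Lipschitz. Hence $I_k(v_k)\to J_B(v)$.

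Since the gradients are bounded, replacing the first integrand of $I_k(u_k)$ by $F(x,\nabla u_k)$ causes an error $o(1)$. The lower limit of each of the three terms of $I_k(u_k)$ is then at least the corresponding term of $J_B(u)$, by convexity, Fatou's lemma and weak-$*$ convergence respectively. Therefore
\[
J_B(u)\le\liminf I_k(u_k)\le\limsup I_k(u_k)\le J_B(v).
\]
The choice $v=u$ forces each of the three terms to converge.
\end{proof}

Next comes the a priori estimate. Its constant does not depend on the Lipschitz constant of $G$.

\begin{prop}\label{apriori}
Let $G(x,s)$, defined on $B_{3R}\times[0,S]$, be measurable in $x$ and Lipschitz in $s$ uniformly in $x$, with
\begin{equation}\label{G}
|G|\le\Lambda,\qquad s\,|\partial_sG|\le\Lambda.
\end{equation}
Let $u\in W^{1,p(\cdot)}(B_{3R})$, $0\le u\le S$, minimize $\int_{B_{3R}}\big(F(x,\nabla v)+G(x,v)\big)$ among the functions $v\in u+W_0^{1,p(\cdot)}(B_{3R})$ with $0\le v\le S$. Then $|\nabla u|\le C$ in $B_R$, where $C$ depends only on $N,p_{\min},p_{\max},L,R,S,\Lambda$.
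\end{prop}

\begin{proof}
Extend $G(x,\cdot)$ continuously, by constants, outside $[0,S]$. Truncation at the levels $0$ and $S$ does not increase the energy, so $u$ is minimal under all compactly supported perturbations. The variations $u\pm t\varphi$, with $\varphi\in C_0^\infty$, give
\[
\Big|\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\Big|\le\|\partial_sG\|_\infty\int|\varphi|.
\]
Thus $\Delta_{p(x)}u$ is bounded, and $u\in C^1(B_{3R})$ by Theorem \ref{fan}. For $s>0$, variations supported in $\{u>s\}$ give in the same way
\begin{equation}\label{EL}
|\Delta_{p(x)}u|\le\Lambda/s\quad\text{in }\{u>s\}.
\end{equation}

Suppose that the estimate fails along a sequence $u_k,p_k,G_k$. Let $z_k$ maximize $(2R-|x|)|\nabla u_k(x)|$ on $\overline B_{2R}$, and set
\[
\rho_k=2R-|z_k|,\qquad K_k=|\nabla u_k(z_k)|,\qquad m_k=u_k(z_k),\qquad d_k=m_k/K_k.
\]
Then $\rho_kK_k\to\infty$, $K_k\to\infty$, and $|\nabla u_k|\le2K_k$ in $B_{\rho_k/2}(z_k)$. We have $m_k>0$, because $u_k\ge0$ and $\nabla u_k(z_k)\ne0$. Also $d_k\le S/K_k$, so $\rho_k/d_k\to\infty$. Define
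\[
w_k(x)=\frac{u_k(z_k+d_kx)}{m_k},\qquad q_k(x)=p_k(z_k+d_kx),\qquad a_k(x)=K_k^{q_k(x)-q_k(0)}.
\]
Then $w_k(0)=|\nabla w_k(0)|=1$. On any fixed ball, for large $k$,
\[
|\nabla w_k|\le2,\qquad |\nabla\log a_k|\le LS\,\frac{\log K_k}{K_k}\to0.
\]
Along a subsequence, $w_k\to w\ge0$, $a_k\to1$ and $q_k\to p_0$ locally uniformly in $\R^N$, with $p_0$ constant.

The function $w_k$ minimizes the energy of Lemma \ref{compact} with weight $a_k$, exponent $q_k$, $f_k=0$ and
\[
b_k(x,s)=K_k^{-q_k(0)}\big(\Lambda+G_k(z_k+d_kx,m_ks)\big)\in[0,2\Lambda/K_k].
\]
Hence $w$ minimizes $\int|\nabla v|^{p_0}$ among its competitors in every ball. The sign condition on competitors can be dropped by taking positive parts. So $\Delta_{p_0}w=0$ in $\R^N$, and $w$ is constant by Theorem \ref{liouville}.

On the other hand $w_k>1/2$ in $B_{1/4}$, where \eqref{EL} becomes
\[
\big|\operatorname{div}\big(a_k|\nabla w_k|^{q_k-2}\nabla w_k\big)\big|\le2\Lambda K_k^{-q_k(0)}.
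\]
By the product rule, $\Delta_{q_k(x)}w_k$ is uniformly bounded in $B_{1/4}$. Theorem \ref{fan} gives $w_k\to w$ in $C^1$ near $0$. Hence $|\nabla w(0)|=1$, a contradiction.
\end{proof}

We can now treat both problems.

\begin{theo}\label{lip}
In cases {\rm(A)} and {\rm(B)}, $u$ is a Lipschitz minimizer with data $(p,\lambda,f)$.
\end{theo}

\begin{proof}
In case (B), on each ball compactly contained in $\Omega$, the $u^{\ep_j}$ have a common bound $S$. The functions $G=\mathcal B_{\ep_j}(s)+f^{\ep_j}(x)s$ satisfy \eqref{G} uniformly in $j$, because $s\mathcal B_\ep'(s)\le\|\beta\|_\infty$. So the $u^{\ep_j}$ are locally uniformly Lipschitz, and Lemma \ref{compact} gives the result.

In case (A), only the Lipschitz continuity needs proof. Let $B=B_{3R}(y)\Subset\Omega$ and $u\le S$ in $B$. The functions
\[
G_j(x,s)=\lambda(x)\min\{js,1\}+f(x)s+|s-u(x)|
\]
satisfy \eqref{G} with $\Lambda=\lambda_{\max}+S(\|f\|_\infty+1)$. By the direct method, the energy $I_j(v)=\int_B\big(F(x,\nabla v)+G_j(x,v)\big)$ has a minimizer $u_j$ among the functions $v\in u+W^{1,p(\cdot)}_0(B)$ with $0\le v\le S$.

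We have $I_j(u_j)\le I_j(u)\le J_B(u)$. So a subsequence converges, weakly and almost everywhere, to some $v\in u+W_0^{1,p(\cdot)}(B)$. Convexity, Fatou's lemma and the minimality of $u$ give
\[
J_B(v)+\int_B|v-u|\le\liminf I_j(u_j)\le J_B(u)\le J_B(v).
\]
Thus $v=u$, and $u$ inherits from the $u_j$ the bound of Proposition \ref{apriori} in $B_R(y)$.
\end{proof}

In case (A) the bound depends only on $N,p_{\min},p_{\max},L,\lambda_{\max},\|f\|_\infty,S$ and $R$. We have therefore also recovered the estimate of \cite[Corollary 3.2]{LW}.

\section{Energy minimizers: behavior at the free boundary}\label{s-fb}

In this section $u$ is any Lipschitz minimizer in $\Omega$. We begin with nondegeneracy.

\begin{lemm}\label{nondeg}
Let $D\Subset\Omega$. There are $c,r_0>0$ such that, for $y\in D\cap\overline{\{u>0\}}$ and $r\le r_0$,
\[
|\{u>0\}\cap B_r(y)|\ge c|B_r|,\qquad \sup_{B_r(y)}u\ge cr.
\]
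Moreover $\Hn(\Gamma\cap D)<\infty$.
\end{lemm}

\begin{proof}
Choose $r_0\le1$ so that the $2r_0$-neighborhood of $D$ is compactly contained in $\Omega$, and let $K\geq1$ bound $|\nabla u|$ there. Let $y\in D$ and $0<t\le r\le r_0$. In $B_r(y)$ take the competitor $v=(u-t\eta)^+$, where $\eta=\min\{1,2-2|x-y|/r\}$. It vanishes on $\{u=0\}$ and on $\{u\le t\}\cap B_{r/2}(y)$. Since $|\nabla v|\le|\nabla u|+2t/r$, we have
\[
F(x,\nabla v)-F(x,\nabla u)+f(v-u)\le C\,\frac tr\,\chi_{\{u>0\}}\quad\text{a.e.}
\]
Minimality and $\lambda\ge\lambda_{\min}$ give
\begin{equation}\label{layer}
|\{0<u\le t\}\cap B_{r/2}(y)|\le C\,\frac tr\,|\{u>0\}\cap B_r(y)|.
\end{equation}
With $C\ge1$, this holds trivially for $t>r$ as well.

Write $\Theta(r)=|\{u>0\}\cap B_r(y)|/|B_r|$ and $m(r)=r^{-1}\sup_{B_r(y)}u$. Then
\begin{equation}\label{two}
\Theta(r/2)\le Cm(r)\Theta(r),\qquad \min\{m(r)/K,1\}^N\le2^N\Theta(2r).
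\end{equation}
The first inequality is \eqref{layer} with $t=rm(r)$. The second holds because $u>0$ in the ball of radius $r\min\{m(r)/K,1\}$ around a maximum point of $u$ in $\overline{B_r(y)}$. If $\Theta(2r)<2^{-N}$, the two combine to give $\Theta(r/2)\le C\Theta(2r)^{1+1/N}$.

Hence, for a small $c>0$, the inequality $\Theta(2r)\le c$ implies $\Theta(r/2)\le c$, and so $\Theta\le c$ along a sequence of radii tending to zero. This is impossible if $u(y)>0$. Thus $\Theta\ge c$ on $(0,2r_0]$ for such $y$, and then $m(r)\ge c/C$ by \eqref{two}. We may assume that $D$ is open, so both bounds extend by continuity to $y\in D\cap\overline{\{u>0\}}$.

Finally, let $s<r_0/4$ and take a maximal $2s$-separated set $y_1,\dots,y_n$ in $\Gamma\cap D\cap B_{r_0/4}(y)$. The balls $B_s(y_i)$ are disjoint, and each meets $\{0<u\le Ks\}$ in measure at least $c|B_s|$. By \eqref{layer} with $r=r_0$, we get $ns^{N-1}\le C$, uniformly in $s$. The closed balls of radius $2s$ around the $y_i$ cover $\Gamma\cap D\cap B_{r_0/4}(y)$, so this set has finite $\Hn$-measure. Finitely many such sets cover $\Gamma\cap D$.
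\end{proof}

From now on $\lambda$ is continuous. The rescaling $u_{y,r}$ is a Lipschitz minimizer with data $p(y+rx)$, $\lambda(y+rx)$ and $rf(y+rx)$. If $y_k\in\Gamma$, $y_k\to x_0\in\Gamma$ and $r_k\to0$, then a subsequence of $u_{y_k,r_k}$ converges locally uniformly in $\R^N$. We call its limit a \emph{blow-up at $x_0$}.

\begin{lemm}\label{blowup}
Every blow-up $U$ at $x_0\in\Gamma$ is a Lipschitz minimizer in $\R^N$ with data $(p(x_0),\lambda(x_0),0)$, and $0\in\Gamma(U)$. The set $\{u>0\}$ has neither density $0$ nor density $1$ at $x_0$.
\end{lemm}

\begin{proof}
Lemmas \ref{compact} and \ref{nondeg} give everything except the exclusion of density $1$. Suppose that the density is $1$, and let $U=\lim u_{x_0,r_k}$. By the last assertion of Lemma \ref{compact}, $U>0$ almost everywhere. No competitor can then have a larger volume term, so $U$ minimizes $\int|\nabla v|^{p(x_0)}$ in every ball. By Theorem \ref{liouville} it is constant, which contradicts $0\in\Gamma(U)$.
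\end{proof}

We turn to the comparison lemma. For a Lipschitz minimizer $u$ in a ball $B$ centered at $0$, we measure how far its data are from constant by
\[
\omega(u,B)=\|\nabla p\|_{L^\infty(B)}+\|f\|_{L^\infty(B)}+\|\lambda^*-\lambda^*(0)\|_{L^\infty(B)}.
\]
Consider Lipschitz minimizers $u_k$ in $B$, with data $(p_k,\lambda_k,f_k)$, and numbers $\sigma_k>0$ such that
\begin{equation}\label{seq}
\sigma_k\to0,\qquad \omega(u_k,B)\le\sigma_k^2,\qquad p_k(0)\to p_0.
\end{equation}
We write $\cL=\Delta+(p_0-2)\partial_{NN}$ and $\mu_k=\lambda_k^*(0)$. The $\mu_k$ stay in a compact subset of $(0,\infty)$.

\begin{lemm}\label{comparison}
Assume \eqref{seq}. Let $V\Subset B$ be a smooth open set, $\varphi\in C^2(\overline V)$ and $\psi_k=\mu_k(x_N+\sigma_k\varphi)$. The following hold for large $k$.
\begin{enumerate}
\item[(i)] Let $\cL\varphi>0$ on $\overline V$ and $\partial_N\varphi>0$ on $\overline V\cap\{x_N=0\}$. If $u_k\ge\mu_k(x_N-\sigma_k)^+$ in $V$ and $u_k\ge\psi_k^+$ on $\partial V$, then $u_k\ge\psi_k^+$ in $V$.
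\item[(ii)] Let $\cL\varphi<0$ on $\overline V$ and $\partial_N\varphi<0$ on $\overline V\cap\{x_N=0\}$. If $u_k\le\mu_k(x_N+\sigma_k)^+$ in $V$ and $u_k\le\psi_k^+$ on $\partial V$, then $u_k\le\psi_k^+$ in $V$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{nondiv} and \eqref{seq}, uniformly in $V$,
\begin{equation}\label{expand}
\begin{aligned}
\Delta_{p_k(x)}\psi_k-f_k&=\mu_k^{p_0-1}\sigma_k\big(\cL\varphi+o(1)\big),\\
|\nabla\psi_k|-\lambda_k^*&=\mu_k\sigma_k\big(\partial_N\varphi+o(1)\big).
\end{aligned}
\end{equation}
Fix a large $k$ and drop the index. Let $E$ be the open subset of $V$ where the conclusion fails. Replacing $u$ by $\psi^+$ on $E$ produces a competitor.

Put $X=|\nabla\psi|^{p-2}\nabla\psi$ and $Q=\frac{p-1}p|\nabla\psi|^p$. For a nonnegative Lipschitz function $v$, Young's inequality gives
\[
F(x,\nabla v)\ge X\cdot\nabla v-Q\chi_{\{v>0\}}\quad\text{a.e.},
\]
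with equality for $v=\psi^+$. Since $u=\psi^+$ on $\partial E$, integration by parts yields
\begin{equation}\label{calib}
\begin{aligned}
0&\ge J_E(u)-J_E(\psi^+)\\
&\ge\int_E(f-\Delta_{p(x)}\psi)(u-\psi^+)+\int_E(\lambda-Q)\big(\chi_{\{u>0\}}-\chi_{\{\psi>0\}}\big).
\end{aligned}
\end{equation}

By \eqref{expand}, the first integrand is positive almost everywhere in $E$. The second vanishes outside $\{u=0<\psi\}$ in case (i), and outside $\{\psi\le0<u\}$ in case (ii). On these sets $|x_N|\le C\sigma$, by the assumed bound on $u$ in $V$. Since $\lambda-Q$ has the sign of $\lambda^*-|\nabla\psi|$, it follows from \eqref{expand} that the second integrand is nonnegative. Thus $|E|=0$, and $E$ is empty.
\end{proof}

A first consequence is a form of Hopf's lemma.

\begin{lemm}\label{hopf}
Let $U$ be a Lipschitz minimizer in $\R^N$ with constant data $(p_0,\lambda,0)$, and let $0\in\Gamma(U)$. If $U\ge\lambda^*x_N^+$ in $\R^N$, or $U\le\lambda^*x_N^+$ in $\R^N$, then $U=\lambda^*x_N$ in $\{x_N>0\}$.
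\end{lemm}

\begin{proof}
Otherwise the inequality is strict on a closed ball $\overline{B_\rho(z)}\subset\{x_N>0\}$. Let $R=2|z|$ and
\[
V=B_R(z)\setminus\overline{B_\rho(z)},\qquad \varphi=|x-z|^{-m}-R^{-m}.
\]
Then $0\in V$, $\varphi(0)>0$, $\varphi=0$ on $\partial B_R(z)$, and $\partial_N\varphi>0$ on $\{x_N=0\}$. For large $m$ we also have $\cL\varphi>0$ on $\overline V$. Apply Lemma \ref{comparison} with $u_k=U$ and $\sigma_k=1/k$. If $U\ge\lambda^*x_N^+$, part (i) gives $U(0)>0$. If $U\le\lambda^*x_N^+$, part (ii) applied to $-\varphi$ gives $U=0$ near $0$. Both contradict $0\in\Gamma(U)$.
\end{proof}

We now obtain the free boundary condition.

\begin{prop}\label{gradient}
For $x_0\in\Gamma$, let $\ell$ be the upper limit of $|\nabla u(x)|$ as $x\to x_0$ in $\{u>0\}$. Then $\ell\le\lambda^*(x_0)$.
\end{prop}

\begin{proof}
Suppose that $\ell>\lambda^*(x_0)$. Take $z_k\to x_0$ with $u(z_k)>0$ and $|\nabla u(z_k)|\to\ell$. Let $y_k\in\Gamma$ be nearest to $z_k$, and let $r_k=|z_k-y_k|$. Along a subsequence, $u_{y_k,r_k}\to U$ and $(z_k-y_k)/r_k\to\zeta$. The function $U$ has Lipschitz constant at most $\ell$. The rescalings solve their equations in $B_{1/2}(\zeta)$, so they converge in $C^1$ near $\zeta$, by Theorem \ref{fan}. After a rotation, $\nabla U(\zeta)=\ell e_N$. In particular $U(\zeta)>0$.

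Let $P$ be the component of $\{U>0\}$ that contains $\zeta$. The set $P\cap\{\partial_NU=\ell\}$ is closed in $P$. Near each of its points $\nabla U\ne0$, so $\partial_NU$ solves a linear uniformly elliptic equation. By the strong maximum principle the set is also open. Therefore $\nabla U=\ell e_N$ and $U=\ell(x_N-c)$ in $P$, for some constant $c$.

Since $U=0$ on $\partial P$, we get $P=\{x_N>c\}$. After a translation, $0\in\Gamma(U)$ and $U\ge\ell x_N^+$. This contradicts Lemma \ref{hopf}.
\end{proof}

\begin{prop}\label{halfspace}
Let $x_0\in\Gamma$ and $|\nu|=1$. If $\{u>0\}\cap\{(x-x_0)\cdot\nu>0\}$ has density zero at $x_0$, then \eqref{devel} holds. This applies at every $x_0\in\cR$. It also applies if a ball $B\subset\{u=0\}$ touches $\Gamma$ at $x_0$, with $\nu$ pointing to the center of $B$.
\end{prop}

\begin{proof}
Let $\nu=-e_N$. Any limit $U$ of $u_{x_0,r_k}$, with $r_k\to0$, vanishes in $\{x_N\le0\}$. By Proposition \ref{gradient} its Lipschitz constant is at most $\lambda^*(x_0)$. Hence $U\le\lambda^*(x_0)x_N^+$, and Lemma \ref{hopf} gives equality. The limit is thus independent of the sequence, which is \eqref{devel}.
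\end{proof}

\section{Regularity of the free boundary}\label{s-reg}

The first main theorem is now immediate.

\begin{theo}\label{weak}
Let $u$ be as in {\rm(A)}, with $\lambda$ continuous, or as in {\rm(B)}. Then $u$ is locally Lipschitz and is a weak solution of \ref{P}, with $\lambda^*=\big(\frac p{p-1}\lambda\big)^{1/p}$.
\end{theo}

\begin{proof}
By Theorem \ref{lip}, $u$ is a Lipschitz minimizer. This gives condition (1) of Definition \ref{d-weak} and the upper bound in (2). The lower bound is in Lemma \ref{nondeg}. Propositions \ref{gradient} and \ref{halfspace} give (3) and the first part of (4). For the second part of (4), evaluate \eqref{devel} at $x=x_0-t\nu$, where $\operatorname{dist}(x,B)=t$.
\end{proof}

For the second one we need to improve flatness.

\begin{defi}
A Lipschitz minimizer $u$ is \emph{$\sigma$-flat in the direction $e$}, where $|e|=1$, if
\[
\lambda^*(0)(x\cdot e-\sigma)^+\le u(x)\le\lambda^*(0)(x\cdot e+\sigma)^+\quad\text{in }B_1.
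\]
\end{defi}

\begin{prop}\label{improve}
There are $\theta,\bar\sigma\in(0,1)$ and $C>0$, depending only on $N$, $p_{\min}$, $p_{\max}$, $\lambda_{\min}$, $\lambda_{\max}$, with the following property. Let $u$ be a Lipschitz minimizer in $B_1$ with $0\in\Gamma(u)$. Suppose that $u$ is $\sigma$-flat in the direction $e$, with $0<\sigma\le\bar\sigma$ and $\omega(u,B_1)\le\sigma^2$. Then $u_{0,\theta}$ is $\sigma/2$-flat in a direction $e'$ with $|e'-e|\le C\sigma$.
\end{prop}

\begin{proof}
For $p_0\in[p_{\min},p_{\max}]$ consider the ellipsoid
\[
V=\Big\{|x'|^2+\frac{x_N^2}{p_0-1}<\frac1{4p_{\max}}\Big\}\subset B_{1/2}.
\]
A dilation of $x_N$ turns $V$ into a ball and $\cL$ into the Laplacian. So every bounded measurable $g$ on $\partial V$ has a Poisson integral $H[g]$, which solves $\cL H[g]=0$ in $V$. It is even in $x_N$ if $g$ is even, and smooth on $\overline V$ if $g$ is smooth. In $\frac12V$ we have, uniformly in $p_0$,
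\[
|H[g]|\le C_0\|g\|_{L^1(\partial V)},\qquad |\nabla H[g]|+|D^2H[g]|\le C_0\|g\|_\infty.
\]
Take $C=2C_0$, and fix $\theta\le1/(8C_0)$ such that $B_\theta\subset\frac12V$ for all $p_0$.

If no $\bar\sigma$ works, there are counterexamples $u_k$ that satisfy \eqref{seq} in $B_1$ and, after rotations, are $\sigma_k$-flat in the direction $e_N$.

\smallskip
\noindent\emph{Step 1. Interior convergence.} Let
\[
w_k=\frac{u_k-\mu_kx_N}{\mu_k\sigma_k},\qquad\text{so that }|w_k|\le1\text{ in }B_1^+.
\]
On compact subsets of $B_1^+$ and for large $k$, $u_k$ is positive and solves its equation. Theorem \ref{fan} then gives $u_k-\mu_kx_N\to0$ in $C^1_{\rm loc}(B_1^+)$. On these sets
\[
\operatorname{div}(A_k\nabla w_k)=\frac{f_k-\Delta_{p_k(x)}(\mu_kx_N)}{\mu_k\sigma_k}=O(\sigma_k),
\]
where $A_k(x)$ is the average of $D^2_\xi\big(|\xi|^{p_k(x)}/p_k(x)\big)$ over the segment from $\mu_ke_N$ to $\nabla u_k(x)$. This segment stays away from $0$, so $A_k$ is uniformly elliptic. By the De Giorgi--Nash estimate, a subsequence of $w_k$ converges locally uniformly in $B_1^+$ to a continuous function $w$ with $|w|\le1$. Extend $w$ evenly in $x_N$. It is then defined almost everywhere on $\partial V$, and we put $h=H[w]$.

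\smallskip
\noindent\emph{Step 2. Convergence up to the free boundary.} We claim that, for every $\delta>0$ and all large $k$,
\begin{equation}\label{trap}
\mu_k\big(x_N+\sigma_k(h-\delta)\big)^+\le u_k\le\mu_k\big(x_N+\sigma_k(h+\delta)\big)^+\quad\text{in }\tfrac12V.
\end{equation}
Choose a smooth even function $g$ on $\partial V$ such that
\[
g<w\ \text{ where }x_N\ne0,\qquad g<-1\ \text{ where }x_N=0,\qquad C_0\|g-w\|_{L^1(\partial V)}\le\delta/2.
\]
To obtain $g$, approximate $w$ from below away from the equator $\partial V\cap\{x_N=0\}$, and interpolate with the constant $-2$ in a thin band around the equator. Set
\[
\varphi=H[g]+\tfrac\delta4(x_N+x_N^2-1),\qquad\psi_k=\mu_k(x_N+\sigma_k\varphi).
\]
Then $\cL\varphi=\delta(p_0-1)/2>0$, and $\partial_N\varphi=\delta/4>0$ on $\{x_N=0\}$ by evenness. Also $\varphi\le g$ on $\partial V$, and $\varphi\ge h-\delta$ in $\frac12V$.

Pick $t>0$ such that $g<-1$ on $\partial V\cap\{|x_N|\le t\}$. For large $k$ we have $\psi_k^+\le u_k$ on all of $\partial V$:
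\begin{itemize}
\item where $|x_N|\le t$, by flatness, since $\varphi<-1$;
\item where $x_N\ge t$, since $w_k\to w>g$ uniformly there;
\item where $x_N\le-t$, since both functions vanish.
\end{itemize}
Lemma \ref{comparison}(i) gives the lower bound in \eqref{trap}. For the upper bound, take $g>w$ off the equator and $g>1$ on it, subtract the polynomial instead of adding it, and use Lemma \ref{comparison}(ii).

\smallskip
\noindent\emph{Step 3. Conclusion.} Since $0\in\Gamma(u_k)$, \eqref{trap} implies $|h(0)|\le\delta$ for every $\delta$. So $h(0)=0$. The vector $b=\nabla h(0)$ satisfies $|b|\le C_0$, and $b\cdot e_N=0$ by evenness. Hence
\[
e'_k:=\frac{e_N+\sigma_kb}{|e_N+\sigma_kb|}=e_N+\sigma_kb+O(\sigma_k^2).
\]
In $B_\theta$ we have $|h(x)-b\cdot x|\le C_0\theta^2\le\theta/8$. With $\delta=\theta/8$, \eqref{trap} gives for large $k$
\[
\mu_k(x\cdot e_k'-\theta\sigma_k/2)^+\le u_k\le\mu_k(x\cdot e'_k+\theta\sigma_k/2)^+\quad\text{in }B_\theta.
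\]
Also $|e_k'-e_N|\le2C_0\sigma_k$. So $u_k$ is not a counterexample.
\end{proof}

We can now prove the second main theorem.

\begin{theo}\label{reg}
Let $u$ be as in {\rm(A)}, with $\lambda$ H\"older continuous, or as in {\rm(B)}. Then $\cR=\partial_{\rm red}\{u>0\}$ is open and dense in $\Gamma$, it is locally a $C^{1,\alpha}$ hypersurface for some $\alpha\in(0,1)$, and $\Hn(\Gamma\setminus\cR)=0$. The gradient of $u$ extends continuously from $\{u>0\}$ to $\cR$, where $|\nabla u|=\lambda^*$.

If in addition $\nabla p$ and $f$ are H\"older continuous, then $u$ is a $C^2$ solution of $\Delta_{p(x)}u=f$ in the intersection of $\{u>0\}$ with a neighborhood of $\cR$.
\end{theo}

\begin{proof}
By Theorem \ref{lip}, $u$ is a Lipschitz minimizer. Let $\gamma\in(0,1]$ be a local H\"older exponent of $\lambda^*$. Fix $\alpha\in(0,\gamma/2]$ with $\theta^\alpha\ge1/2$. Let $x_0\in\Gamma$ be any point at which \eqref{devel} holds, say with $\nu=-e_N$. By Proposition \ref{halfspace}, this includes all points of $\cR$.

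\smallskip
\noindent\emph{Step 1. Iteration.} As $r\to0$, we have $u_{x_0,r}\to\lambda^*(x_0)x_N^+$ locally uniformly. By Lemma \ref{nondeg}, $u_{x_0,r}$ must then vanish in $B_2\cap\{x_N\le-\bar\sigma/4\}$ for small $r$. So for small $r$ it satisfies the flatness inequalities in $B_2$ with $\sigma=\bar\sigma/2$. Also $\omega(u_{y,s},B_1)\le C_1s^\gamma$ for $y$ near $x_0$ and small $s$. Fix such an $r$, with $C_1r^\gamma\le\bar\sigma^2$.

For $y\in\Gamma$ close to $x_0$, the function $u_{y,r}$ is $\bar\sigma$-flat. Put $\sigma_j=\bar\sigma\theta^{j\alpha}$, so that $\omega(u_{y,r\theta^j},B_1)\le\sigma_j^2$ and $\sigma_j/2\le\sigma_{j+1}$. By Proposition \ref{improve} and induction, $u_{y,r\theta^j}$ is $\sigma_j$-flat in a direction $n_j$, with $|n_{j+1}-n_j|\le C\sigma_j$. The $n_j$ converge to a unit vector $n(y)$, and $|n_j-n(y)|\le C\sigma_j$. Therefore, for $|\xi|<r$,
\begin{equation}\label{cusp}
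\lambda^*(y)\big(\xi\cdot n(y)-C|\xi|^{1+\alpha}\big)^+\le u(y+\xi)\le\lambda^*(y)\big(\xi\cdot n(y)+C|\xi|^{1+\alpha}\big)^+,
\end{equation}
with $C$ independent of $y$. By \eqref{devel}, $n(x_0)=e_N$.

\smallskip
\noindent\emph{Step 2. The free boundary is a graph near $x_0$.} Let $y,z\in\Gamma$ be close to $x_0$, and let $s=|y-z|$. Then
\begin{equation}\label{normal}
|(z-y)\cdot n(y)|\le Cs^{1+\alpha},\qquad |n(y)-n(z)|\le C's^\alpha.
\end{equation}
The first bound follows from \eqref{cusp}, because $z\in\Gamma$. For the second, let $d=|n(y)-n(z)|>0$ and $x=y+s(n(y)-n(z))/d$. Then
\[
(x-y)\cdot n(y)=sd/2,\qquad (x-z)\cdot n(z)\le-sd/2+Cs^{1+\alpha}.
\]
If $d>C's^\alpha$ with $C'$ large, then \eqref{cusp} at $y$ gives $u(x)>0$, while \eqref{cusp} at $z$ gives $u(x)=0$. This proves \eqref{normal}.

Take a small cylinder centered at $x_0$, with axis $e_N$ and height equal to its diameter. By \eqref{cusp}, $u$ is positive on its top and vanishes near its bottom. So every vertical segment joining the two meets $\Gamma$. By \eqref{normal}, chords of $\Gamma$ in the cylinder are almost horizontal. Hence $\Gamma$ is a Lipschitz graph there, and $\{u>0\}$ is the region above it. Again by \eqref{normal}, the graph is differentiable with normal $n\in C^{0,\alpha}$, so it is $C^{1,\alpha}$. All its points, including $x_0$, belong to $\cR$. In particular $\cR$ is open in $\Gamma$.

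\smallskip
\noindent\emph{Step 3. The problem is solved classically.} Let $x_k\to x_0$ with $u(x_k)>0$. Write $x_k=y_k+r_kn(y_k)$, where $y_k\in\Gamma$ is nearest to $x_k$. By \eqref{cusp}, $u_{y_k,r_k}\to\lambda^*(x_0)x_N^+$. By Theorem \ref{fan}, the convergence is $C^1$ near $e_N$. Thus $\nabla u(x_k)\to\lambda^*(x_0)n(x_0)$, and $\nabla u$ extends continuously to $\cR$ with value $\lambda^*n$.

In particular $\nabla u\ne0$ in $\{u>0\}$ near $\cR$. The last assertion of the theorem then follows from Schauder theory, as recalled in the Appendix.

\smallskip
\noindent\emph{Step 4. The size of $\Gamma\setminus\cR$.} By Lemma \ref{nondeg}, $\Gamma$ has locally finite $\Hn$-measure. By Lemma \ref{blowup}, $\{u>0\}$ has density $0$ or $1$ at no point of $\Gamma$. Theorem \ref{federer} gives $\Hn(\Gamma\setminus\cR)=0$.

Finally, let $y\in\Gamma$. The set $\{u=0\}$ has positive measure in every neighborhood of $y$, and $|\Gamma|=0$. So $\{u=0\}$ has interior points $z$ arbitrarily close to $y$. The largest ball around $z$ contained in $\{u=0\}$ touches $\Gamma$ at a point $x_0$ with $|x_0-z|\le|y-z|$. By Proposition \ref{halfspace} and Step 2, $x_0\in\cR$. Hence $\cR$ is dense in $\Gamma$.
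\end{proof}

\appendix
\section{Quoted results}

The following interior estimate is also the basic tool of \cite{LW}.

\begin{theo}[{\cite[Theorem 1.1]{Fan}}]\label{fan}
Let $v\in W^{1,p(\cdot)}(B_{2r})$ solve $\Delta_{p(x)}v=g$, with $\|v\|_\infty+\|g\|_\infty\le S$. Then $\|v\|_{C^{1,\tau}(\overline B_r)}\le C$, where $\tau\in(0,1)$ and $C$ depend only on $N,p_{\min},p_{\max},L,r,S$.
\end{theo}

\begin{theo}[Liouville; see {\cite[Chapter 6]{HKM}}]\label{liouville}
Let $p_0>1$ be a constant. Every nonnegative solution of $\Delta_{p_0}v=0$ in $\R^N$ is constant.
\end{theo}

\begin{theo}[De Giorgi, Federer; see {\cite[Section 3.5]{AFP}}]\label{federer}
Let $E\subset\Omega$ be open, and let $\Omega\cap\partial E$ have locally finite $\Hn$-measure in $\Omega$. Then, at $\Hn$-almost every point of $\Omega$, the set $E$ has density $0$, or density $1$, or a measure theoretic exterior normal.
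\end{theo}

From linear theory we use the Poisson integral, the strong maximum principle, Schauder regularity and the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}. The last one bounds an interior H\"older norm of a solution of $\operatorname{div}(A\nabla w)=g$ in terms of $\|w\|_\infty$, $\|g\|_\infty$ and the ellipticity constants of $A$.

Where a solution $v$ as in Theorem \ref{fan} has nonzero gradient, its equation is locally uniformly elliptic. Difference quotients give $v\in W^{2,2}_{\rm loc}$ there, and the equation takes the form \eqref{nondiv}, with H\"older continuous leading coefficients. By \cite[Theorem 9.19]{GT}, $v$ is $C^2$ there if $\nabla p$ and $g$ are H\"older continuous. It is smooth there if $p$ is constant and $g=0$.

\begin{thebibliography}{FBMW}

\bibitem[AF]{AF} F. Abedin and W. M. Feldman, \emph{Regularity of two-phase free boundary minimizers in periodic media}, arXiv:2505.16757.

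\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[BCN]{BCN} H. Berestycki, L. A. Caffarelli and L. Nirenberg, \emph{Uniform estimates for regularization of free boundary problems}, in Analysis and Partial Differential Equations, Dekker, 1990, 567--619.

\bibitem[CS]{CS} L. A. Caffarelli and S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, American Mathematical Society, 2005.

\bibitem[CL]{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem[DP]{DP} D. Danielli and A. Petrosyan, \emph{A minimum problem with free boundary for a degenerate quasilinear operator}, Calc. Var. Partial Differential Equations 23 (2005), 97--124.

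\bibitem[SSV]{SSV} J. V. da Silva, A. Silva and H. Vivas, \emph{Lipschitz regularity of almost minimizers in a Bernoulli problem with non-standard growth}, arXiv:2311.14207.

\bibitem[D]{D} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{The Alt--Phillips functional for negative powers}, arXiv:2203.07123.

\bibitem[DFFV]{DFFV} S. Dipierro, F. Ferrari, N. Forcillo and E. Valdinoci, \emph{Lipschitz regularity of almost minimizers in one-phase problems driven by the $p$-Laplace operator}, arXiv:2206.03238.

\bibitem[Fan]{Fan} X. Fan, \emph{Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in divergence form}, J. Differential Equations 235 (2007), 397--417.

\bibitem[FBMW]{FBMW} J. Fern\'andez Bonder, S. Mart\'inez and N. Wolanski, \emph{A free boundary problem for the $p(x)$-Laplacian}, Nonlinear Anal. 72 (2010), 1078--1103.

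\bibitem[FL1]{FL1} F. Ferrari and C. Lederman, \emph{Regularity of flat free boundaries for a $p(x)$-Laplacian problem with right hand side}, arXiv:2106.00439.

\bibitem[FL2]{FL2} F. Ferrari and C. Lederman, \emph{Regularity of Lipschitz free boundaries for a $p(x)$-Laplacian problem with right hand side}, arXiv:2305.07418.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[LW]{LW} C. Lederman and N. Wolanski, \emph{Inhomogeneous minimization problems for the $p(x)$-Laplacian}, J. Math. Anal. Appl. 475 (2019), 423--463.

\bibitem[LW1]{LW1} C. Lederman and N. Wolanski, \emph{An inhomogeneous singular perturbation problem for the $p(x)$-Laplacian}, Nonlinear Anal. 138 (2016), 300--325.

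\bibitem[LW2]{LW2} C. Lederman and N. Wolanski, \emph{Weak solutions and regularity of the interface in an inhomogeneous free boundary problem for the $p(x)$-Laplacian}, Interfaces Free Bound. 19 (2017), 201--241.

\bibitem[MW]{MW} S. Mart\'inez and N. Wolanski, \emph{A minimum problem with free boundary in Orlicz spaces}, Adv. Math. 218 (2008), 1914--1971.

\bibitem[PQS]{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem[V]{V} B. Velichkov, \emph{Regularity of the One-phase Free Boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\bibitem[Wo]{Wo} N. Wolanski, \emph{Local bounds, Harnack's inequality and H\"older continuity for divergence type elliptic equations with non-standard growth}, Rev. Un. Mat. Argentina 56 (2015), 73--105.

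\end{thebibliography}

\end{document}
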